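\documentclass[10pt,reqno]{amsart}
\usepackage{amscd,amssymb,amsmath,mathrsfs,dsfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Df}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cat}{\mathscr{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\unit}{\mathds{1}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\ms}{\mathsf{s}}
\newcommand{\Iab}{I_{\alpha}^{\beta}}
\newcommand{\Proj}{\mathcal{P}roj}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\tev}{\widetilde{\operatorname{ev}}}
\newcommand{\brk}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{M-traces by descent of the partial trace}
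\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geer, Kujawa and Patureau-Mirand proved that a trace tuple in a pivotal
category gives rise to a modified trace (m-trace). We give a simpler proof.
The m-trace is the ordinary partial trace passed to a quotient, and it inherits
its axioms. This description also gives short proofs of uniqueness and
non-degeneracy. All three results are obtained under weaker hypotheses than in
the original.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
In a non-semisimple pivotal category the categorical trace often vanishes on an
entire tensor ideal. Modified traces, or \emph{m-traces}, were introduced to
take its place on such an ideal \cite{GKP1,GKP2,GPV}, and they are now a basic
ingredient of non-semisimple quantum topology. A general existence theorem,
which needs neither unimodularity nor finiteness, is due to Geer, Kujawa and
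Patureau-Mirand \cite{GKP}. The purpose of this note is to give a simpler proof
of that theorem and of the uniqueness and non-degeneracy theorems which
accompany it. No result of \cite{GKP} is assumed.

\subsection{Statement of main results}
Let $\cat$ be a pivotal category which is linear over a commutative ring $\kk$.
A \emph{trace tuple} consists of morphisms
$\alpha\xrightarrow{\eta}P\xrightarrow{\epsilon}\beta$ such that $P$ is
absolutely indecomposable and $\eta$ and $\epsilon$ freely generate
$\Hom(\alpha,P)$ and $\Hom(P,\beta)$. The objects $V$ for which
$\eta\otimes\Id_V$ has a left inverse and $\epsilon\otimes\Id_V$ has a right
inverse form a right ideal $\Iab$.

The main theorem, \cite[Theorem~4.4]{GKP}, says that $\Iab$ carries a right
$(\alpha,\beta)$-trace $\mt$. In Theorem~\ref{T:exist} we obtain $\mt$ as the
bottom arrow of the following square, whose top arrow is the ordinary partial
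trace:
\[
\begin{CD}
\Hom(\alpha\otimes V,P\otimes V) @>{\tr^V}>> \Hom(\alpha,P)\\
@V{g\,\mapsto\,(\epsilon\otimes\Id_V)g}VV @VV{\cong}V\\
\Hom(\alpha\otimes V,\beta\otimes V) @>{\mt_V}>> \kk .
\end{CD}
\]
The left arrow is onto, and the one point to prove is that $\tr^V$ kills its
kernel. The top arrow already satisfies the axioms of an m-trace, and the left
arrow commutes with the operations occurring in those axioms. So the bottom
arrow satisfies them too. We do not need the assumptions, made in \cite{GKP},
that $\kk$ is a domain and that the radical of $\End(P)$ is nilpotent.

Theorem~\ref{T:unique} shows that if $\mt$ takes the value $1$, then every
right $(\alpha,\beta)$-trace on $\Iab$ is a multiple of $\mt$. Here $\alpha$
and $\beta$ are arbitrary. This contains \cite[Theorem~4.5]{GKP}, in which
$P\in\Iab$ and one of $\alpha,\beta$ is the unit object.

\subsection{Applications}
Suppose $\cat$ is abelian and locally finite over an algebraically closed
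field, and $P$ is the projective cover of a simple object. In
Section~\ref{S:proj} we recover the second main result of \cite{GKP}: there is
a non-degenerate m-trace on the projective objects, and it is unique up to a
scalar. The proof shows that $\mt$ is non-degenerate on all of $\Iab$, which
answers the question raised after \cite[Theorem~5.5]{GKP}.

\subsection{Related work}
The closest work is \cite{GKP} itself, and our trace is the one constructed
there. Its proof is not long; the saving here is in what has to be checked.
\begin{itemize}
\item In \cite{GKP} the trace is defined by two formulas, using chosen
splittings of $\epsilon\otimes\Id_V$ and of $\eta\otimes\Id_V$, and the
formulas are shown to agree. The partial trace property is proved with a
compatible choice of splittings. Since splittings need not be natural in $V$,
cyclicity is proved by starting from one formula, inserting a splitting, and
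converting to the other. We use arbitrary lifts instead. Lifts are carried to
lifts by the operations in the axioms, so one formula suffices and each axiom
is a single substitution.
\item The two cases of uniqueness become instances of one statement.
\item Non-degeneracy is proved in \cite{GKP} by finding a summand of
$V\otimes Q^*$ isomorphic to $P$, using uniqueness of injective hulls. We use
only the lifting properties which define projective and injective objects.
\end{itemize}
Several ingredients come from \cite{GKP}. Our defining formula appears there
as a consequence of the construction (Lemma~4.6), and Lemma~\ref{L:scalar} is
a version of their Lemma~4.3. The auxiliary endomorphism of $P$ in our
existence proof occurs in theirs, for a particular lift. The calculation
\eqref{E:calc} extends the one they make for $\beta=\unit$, and passing to the
adjoint morphism in Theorem~\ref{T:nondeg} is also their first step.

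The exposition in \cite[Appendix~B]{McP} follows the original argument. The
other constructions we know of concern more special situations. Those of
Beliakova--Blanchet--Gainutdinov \cite{BBG} and Fontalvo Orozco--Gainutdinov
\cite{FOG} use integrals of Hopf algebras. Those of Shibata--Shimizu \cite{SS}
and Schweigert--Woike \cite{SW} treat the projective objects of a finite
category, using the Nakayama functor and its twisted module structure. The
text cited as [GP25] in \cite{CGHP} also discusses m-traces on projective
objects; we have not been able to compare with it.

\section{Preliminaries}

\subsection{Pivotal categories}
Throughout, $\kk$ is a commutative ring and $\cat$ is a pivotal category whose
morphism sets are $\kk$-modules, with bilinear composition and tensor product.
As usual we take the tensor product to be strict. Among the duality morphisms
we only name $\coev_Q\colon\unit\to Q\otimes Q^*$ and
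$\tev_Q\colon Q\otimes Q^*\to\unit$. By the zigzag identities, the maps
\begin{align*}
\Hom(X\otimes Q,V)&\to\Hom(X,V\otimes Q^*), &
f&\mapsto f^\sharp=(f\otimes\Id_{Q^*})(\Id_X\otimes\coev_Q),\\
\Hom(V,Y\otimes Q)&\to\Hom(V\otimes Q^*,Y), &
g&\mapsto g^\flat=(\Id_Y\otimes\tev_Q)(g\otimes\Id_{Q^*})
\end{align*}
are linear bijections.

\subsection{Partial traces}
The right partial trace of $h\colon X\otimes Q\to Y\otimes Q$ is
\[
\tr^Q(h)=(\Id_Y\otimes\tev_Q)\,h^\sharp\colon X\to Y .
\]
In particular $\tr^Q(gf)=g^\flat f^\sharp$ for $f$ and $g$ as above. We use
three standard rules (compare \cite{JSV}):
\begin{align}
\tr^V\big((b\otimes\Id_V)\,g\,(a\otimes\Id_V)\big)&=b\,\tr^V(g)\,a,
\tag{T1}\label{T1}\\
\tr^V\big((\Id_Y\otimes u)\,g\big)&=\tr^U\big(g\,(\Id_X\otimes u)\big),
\tag{T2}\label{T2}\\
\tr^{U\otimes W}(g)=\tr^U\big(\tr^W(g)\big),&\qquad \tr^{\unit}(g)=g.
\tag{T3}\label{T3}
\end{align}
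In \eqref{T2} we have $g\colon X\otimes V\to Y\otimes U$ and $u\colon U\to V$.
The first rule is the interchange law. The other two express that the left and
right dualities agree on morphisms and on the tensor structure.

\subsection{Ideals and traces}
A \emph{right ideal} is a full subcategory $I$ which is closed under retracts
and under $-\otimes W$ for all $W\in\cat$. Following \cite{GKP}, a \emph{right
$(\alpha,\beta)$-trace} on $I$ is a family of linear maps
$\mt_V\colon\Hom(\alpha\otimes V,\beta\otimes V)\to\kk$, for $V\in I$, with the
following properties for all $U,V\in I$ and $W\in\cat$.
\begin{enumerate}
\item \textbf{Partial trace property.} For
$f\colon\alpha\otimes U\otimes W\to\beta\otimes U\otimes W$,
\[
\mt_{U\otimes W}(f)=\mt_U\big(\tr^W(f)\big).
\]
\item \textbf{Cyclicity.} For $f\colon\alpha\otimes V\to\beta\otimes U$ and
$u\colon U\to V$,
\[
\mt_V\big((\Id_\beta\otimes u)f\big)=\mt_U\big(f(\Id_\alpha\otimes u)\big).
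\]
\end{enumerate}
The left-handed theory is obtained by reversing the tensor product.

\section{Existence and uniqueness of right
\texorpdfstring{$(\alpha,\beta)$}{(alpha,beta)}-traces}

\subsection{Trace tuples}
We write $\rad$ for the Jacobson radical.

\begin{Df}
Let $\eta\colon\alpha\to P$ and $\epsilon\colon P\to\beta$ be morphisms. We
call $(P,\alpha,\beta,\eta,\epsilon)$ a \emph{trace tuple} if
\begin{enumerate}
\item $P$ is absolutely indecomposable, that is, the unit map
$\kk\to\End(P)/\rad\End(P)$ is bijective;
\item $\{\eta\}$ is a $\kk$-basis of $\Hom(\alpha,P)$ and $\{\epsilon\}$ is a
$\kk$-basis of $\Hom(P,\beta)$.
\end{enumerate}
\end{Df}

Fix a trace tuple. Denote the coordinates in these two bases by
$\brk{-}_\eta$ and $\brk{-}_\epsilon$, and put
\[
\eta_V=\eta\otimes\Id_V,\qquad \epsilon_V=\epsilon\otimes\Id_V .
\]
Let $\Iab$ be the full subcategory of those $V$ for which $\eta_V$ has a left
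inverse and $\epsilon_V$ has a right inverse. Having a left (or right) inverse
is preserved by $-\otimes\Id_W$ and passes to retracts of a morphism, so $\Iab$
is a right ideal.

\begin{lemma}\label{L:scalar}
For every $\varphi\in\End(P)$ we have
$\brk{\varphi\eta}_\eta=\brk{\epsilon\varphi}_\epsilon$.
\end{lemma}

\begin{proof}
Put $E=\End(P)$. Both sides are $\kk$-algebra homomorphisms $E\to\kk$. Being
surjective, they send $\rad E$ into $\rad\kk$, which is zero because
$\kk\cong E/\rad E$. So they agree on $E=\kk\Id_P+\rad E$.
\end{proof}

\subsection{Existence of m-traces}

\begin{theorem}\label{T:exist}
Let $(P,\alpha,\beta,\eta,\epsilon)$ be a trace tuple. The formula
\begin{equation}\label{E:def}
\mt_V(\epsilon_V\,g)=\brk{\tr^V(g)}_\eta
\qquad\text{for } g\colon\alpha\otimes V\to P\otimes V
\end{equation}
defines a right $(\alpha,\beta)$-trace on $\Iab$. It also satisfies
\begin{equation}\label{E:dual}
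\mt_V(h\,\eta_V)=\brk{\tr^V(h)}_\epsilon
\qquad\text{for } h\colon P\otimes V\to\beta\otimes V .
\end{equation}
In particular,
$\mt_V(f)=\brk{\tr^V(\tau f)}_\eta=\brk{\tr^V(f\sigma)}_\epsilon$ for every
right inverse $\tau$ of $\epsilon_V$ and every left inverse $\sigma$ of
$\eta_V$.
\end{theorem}

\begin{proof}
Let $V\in\Iab$. Since $\epsilon_V$ has a right inverse, every morphism into
$\beta\otimes V$ has the form $\epsilon_Vg$. Suppose that
$g\colon\alpha\otimes V\to P\otimes V$ satisfies $\epsilon_Vg=0$. Take a left
inverse $\sigma$ of $\eta_V$ and put $\varphi=\tr^V(g\sigma)\in\End(P)$. By
\eqref{T1} we have $\epsilon\varphi=0$ and $\varphi\eta=\tr^V(g)$, so
$\tr^V(g)=0$ by Lemma~\ref{L:scalar}. Hence \eqref{E:def} defines a linear map
$\mt_V$.

The axioms are now inherited from $\tr$. If $f=\epsilon_{U\otimes W}\,g$, then
$\tr^W(f)=\epsilon_U\tr^W(g)$ by \eqref{T1}, so the partial trace property for
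$f$ is \eqref{T3} for $g$. If $f=\epsilon_Ug$ and $u\colon U\to V$, then
\[
(\Id_\beta\otimes u)f=\epsilon_V\,(\Id_P\otimes u)g,\qquad
f(\Id_\alpha\otimes u)=\epsilon_U\,g(\Id_\alpha\otimes u),
\]
so cyclicity for $f$ is \eqref{T2} for $g$. Thus $\mt$ is a right
$(\alpha,\beta)$-trace.

For \eqref{E:dual}, write $h=\epsilon_Vh'$. By \eqref{E:def} and \eqref{T1},
its two sides are $\brk{\tr^V(h')\eta}_\eta$ and
$\brk{\epsilon\tr^V(h')}_\epsilon$, and these agree by Lemma~\ref{L:scalar}.
The last assertion is the case $g=\tau f$, $h=f\sigma$.
\end{proof}

\subsection{Uniqueness}
We keep the trace tuple and the trace $\mt$ of Theorem~\ref{T:exist}.

\begin{theorem}\label{T:unique}
Let $I\subseteq\Iab$ be a right ideal, and suppose that $\mt_Q(f_0)=1$ for some
$Q\in I$ and some $f_0\colon\alpha\otimes Q\to\beta\otimes Q$. Then every right
$(\alpha,\beta)$-trace $\ms$ on $I$ satisfies $\ms=\ms_Q(f_0)\,\mt$ on $I$.
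\end{theorem}

\begin{proof}
Put $Z=Q\otimes Q^*\in I$ and $e=\tev_Q\colon Z\to\unit$. As $\eta_Q$ has a
left inverse, we can write $f_0=h\eta_Q$. Then \eqref{E:dual} gives
$\epsilon=\tr^Q(h)=(\Id_\beta\otimes e)h^\sharp$. Let $V\in I$ and
$g\colon\alpha\otimes V\to P\otimes V$. Applying cyclicity with
$u=e\otimes\Id_V$, and then the partial trace property and \eqref{T1}, we get
\begin{equation}\label{E:calc}
\begin{aligned}
\ms_V(\epsilon_Vg)
&=\ms_{Z\otimes V}\big((h^\sharp\otimes\Id_V)\,g\,
   (\Id_\alpha\otimes e\otimes\Id_V)\big)\\
&=\ms_Z\big(h^\sharp\,\tr^V(g)\,(\Id_\alpha\otimes e)\big).
\end{aligned}
\end{equation}
Since $\tr^V(g)=\mt_V(\epsilon_Vg)\,\eta$, this says that $\ms=c\,\mt$ for the
constant $c=\ms_Z\big(h^\sharp\eta(\Id_\alpha\otimes e)\big)$. Evaluating at
$f_0$ gives $c=\ms_Q(f_0)$.
\end{proof}

Over a field, therefore, $\mt$ is either zero or a basis of the space of right
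$(\alpha,\beta)$-traces on $\Iab$. Over any $\kk$ we recover
\cite[Theorem~4.5]{GKP}.

\begin{corollary}\label{C:unit}
Suppose $P\in\Iab$, and let $\ms$ be a right $(\alpha,\beta)$-trace on $\Iab$.
\begin{enumerate}
\item If $\beta=\unit$, then $\mt_P(\eta\otimes\epsilon)=1$ and
$\ms=\ms_P(\eta\otimes\epsilon)\,\mt$.
\item If $\alpha=\unit$, then $\mt_P(\epsilon\otimes\eta)=1$ and
$\ms=\ms_P(\epsilon\otimes\eta)\,\mt$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{T:unique} we need only compute the two values of $\mt_P$. If
$\beta=\unit$, then \eqref{T2} with $g=\Id_P$ and $u=\epsilon$ gives
$\tr^P(\Id_P\otimes\epsilon)=\epsilon$. Now apply \eqref{E:dual} to
$\eta\otimes\epsilon=(\Id_P\otimes\epsilon)\eta_P$. If $\alpha=\unit$, then
\eqref{T2} with $g=\Id_P$ and $u=\eta$ gives $\tr^P(\Id_P\otimes\eta)=\eta$.
Now apply \eqref{E:def} to $\epsilon\otimes\eta=\epsilon_P(\Id_P\otimes\eta)$.
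\end{proof}

\section{Projective objects}\label{S:proj}

\subsection{The trace tuple of a projective cover}
From now on $\kk$ is an algebraically closed field, $\End(\unit)=\kk$, and
$\cat$ is abelian and locally finite: morphism spaces are finite-dimensional
and objects have finite length. We use the following standard facts. The tensor
product is exact in each variable \cite[Proposition~4.2.1]{EGNO}, and $\unit$
is simple \cite[Theorem~4.3.8]{EGNO}. The subcategory $\Proj(\cat)$ of
projective objects is closed under duals and under tensoring on either side
with any object, and its objects are exactly the injective ones
\cite[Lemma~17]{GPV}.

Let $\epsilon\colon P\to\beta$ be the projective cover of a simple object, and
let $\eta\colon\alpha\to P$ be the inclusion of the socle. Since $P$ is
indecomposable and injective, $\alpha$ is simple.

\begin{lemma}\label{L:proj}
The tuple $(P,\alpha,\beta,\eta,\epsilon)$ is a trace tuple, and
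$\Proj(\cat)\subseteq\Iab$. Equality holds if $\alpha$ or $\beta$ is
invertible.
\end{lemma}

\begin{proof}
By Fitting's lemma $\End(P)$ is local with residue field $\kk$. Morphisms
$\alpha\to P$ factor through the socle $\alpha$, and morphisms $P\to\beta$
factor through the head $\beta$. So Schur's lemma shows that we have a trace
tuple. If $Q$ is projective, then $\epsilon_Q$ is an epimorphism onto a
projective object and $\eta_Q$ is a monomorphism from an injective object, so
both split. Finally, let $V\in\Iab$. Then $\alpha\otimes V$ and
$\beta\otimes V$ are retracts of $P\otimes V$, hence projective. If $\alpha$ or
$\beta$ is invertible, tensoring with its inverse shows that $V$ is projective.
\end{proof}

\subsection{Non-degeneracy}
Let $\mt$ be the trace which Theorem~\ref{T:exist} attaches to this tuple. The
next result is \cite[Theorem~5.5]{GKP} when $Q$ is projective.

\begin{theorem}\label{T:nondeg}
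For every $Q\in\Iab$ and $V\in\cat$, the pairing
\[
\Hom(V,\beta\otimes Q)\times\Hom(\alpha\otimes Q,V)\to\kk,\qquad
(g,f)\mapsto\mt_Q(gf),
\]
is non-degenerate.
\end{theorem}

\begin{proof}
Suppose $f\neq0$. As $\alpha$ is simple, $f^\sharp\colon\alpha\to V\otimes Q^*$
is a monomorphism. As $P$ is injective, $\eta$ extends along $f^\sharp$. So
there is $b\colon V\to P\otimes Q$ with $\eta=b^\flat f^\sharp=\tr^Q(bf)$. By
\eqref{E:def}, the morphism $\epsilon_Qb$ pairs with $f$ to give $1$.

Suppose $g\neq0$. As $\beta$ is simple, $g^\flat\colon V\otimes Q^*\to\beta$ is
an epimorphism. As $P$ is projective, $\epsilon$ lifts along $g^\flat$. So
there is $a\colon P\otimes Q\to V$ with $\epsilon=g^\flat a^\sharp=\tr^Q(ga)$.
By \eqref{E:dual}, the morphism $a\eta_Q$ pairs with $g$ to give $1$.
\end{proof}

\begin{corollary}\label{C:proj}
The right $(\alpha,\beta)$-traces on $\Proj(\cat)$ form a one-dimensional
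space, spanned by the non-degenerate trace $\mt$. In particular, if $\cat$ has
enough projectives and $\alpha$ is the socle of the projective cover of
$\unit$, then $\Proj(\cat)$ has a non-degenerate right $(\alpha,\unit)$-trace,
unique up to a scalar.
\end{corollary}

\begin{proof}
The object $Q=P^*$ is projective, and
$\Hom(\alpha\otimes Q,\unit)\cong\Hom(\alpha,P)\neq0$. By
Theorem~\ref{T:nondeg}, $\mt_Q$ takes the value $1$. Now apply
Theorem~\ref{T:unique} with $I=\Proj(\cat)$.
\end{proof}

The second statement is \cite[Corollary~5.6]{GKP}. Cyclicity and non-degeneracy
are the two axioms of a twisted Calabi--Yau structure for the functors
$\alpha\otimes-$ and $\beta\otimes-$ on $\Proj(\cat)$, so
\cite[Theorem~6.2]{GKP} follows as well.

\end{document}
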